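# Lyndon bases of split ıquantum groups: the integral condition, unconditional canonical bases, and PBW root vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jian, Luo and Wu attached a canonical basis to the Lyndon basis of a split ıquantum group, assuming an integral condition (IC). They verified (IC) for the standard order in types $A_n$ and $B_2$. We decide (IC) for every finite type and every order of the simple roots. We then construct, with no hypothesis, a canonical basis that equals theirs whenever (IC) holds. We also show, for every order, that the Lyndon root vectors coincide with the PBW root vectors exactly in the simply laced types.

## 1. Introduction

### 1.1 Setting

Let $\mathfrak g$ be a simple Lie algebra with simple roots $\alpha_i$ ($i\in I$), numbered as in Bourbaki. Short roots have $(\beta,\beta)=2$, and in simply laced types all roots count as short. Put
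$$d_\beta=(\beta,\beta)/2,\qquad q_\beta=q^{d_\beta},\qquad d_i=d_{\alpha_i},\qquad q_i=q_{\alpha_i},\qquad \mathcal A=\mathbb Z[q^{\pm1}].$$
For $\zeta_i\in\mathcal A$, let $U^\imath\subset U_q(\mathfrak g)$ be the $\mathbb Q(q)$-subalgebra generated by
$$B_i=F_i+q_i^{-1}\zeta_iE_iK_i^{-1}.$$
We allow $\zeta_i=0$, so $U_q^-(\mathfrak g)$ is included. Let $\mathcal M$ be the $\mathcal A$-subalgebra generated by the $B_i$. If all $\zeta_i$ are invariant under $q\mapsto q^{-1}$, then $U^\imath$ has a bar involution, the ring automorphism fixing the $B_i$ and inverting $q$. For elements having, or labelled by, degrees $\alpha$ and $\beta$, write
$$[X_\alpha,X_\beta]=X_\alpha X_\beta-q^{-(\alpha,\beta)}X_\beta X_\alpha .$$

Fix any total order $\lhd$ on $I$, and let $<$ be the lexicographic order on words. Write $u\prec w$ if $u$ is shorter than $w$, or if they have the same length and $u>w$. A word $g$ is *good* if the monomial $B_g$ is not a linear combination of the $B_u$ with $u\prec g$.

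By [LR, Le, JLW], the good Lyndon words $l(\beta)$ are indexed by their degrees $\beta$, which are the positive roots. The good words are their non-increasing products. Order the positive roots by their words.

For a non-simple root $\gamma$, write $l(\gamma)=l(\alpha)l(\beta)$, where $l(\alpha)$ is the longest proper Lyndon prefix. We call $(\alpha,\beta)$ the *costandard pair* of $\gamma$. Set
$$L_{\alpha_i}=B_i,\qquad L_\gamma=[L_\alpha,L_\beta].$$
For a good word $g$, let $L_g$ be the corresponding non-increasing product. The $L_g$ form the *Lyndon basis* of $U^\imath$, which is unitriangular with respect to the basis $\{B_g\}$ and the order $\prec$ [JLW, §4.1]. The integral condition is:

> **(IC)** Every monomial $B_w$ is an $\mathcal A$-linear combination of the $B_g$ with $g$ good.

### 1.2 Previous results

Jian, Luo and Wu [JLW] proved the following.

1. For $\zeta_i=1$, (IC) gives a unique bar-invariant basis $C_g\in L_g+\sum_{h\prec g}q\mathbb Z[q]L_h$.
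2. For the standard order, (IC) holds in types $A_n$ and $B_2$, and fails in type $G_2$.
3. For $\zeta_i=-q_i^{-1}$, the PBW root vector $B_\beta$ of Xu and Yang [XY] is a multiple of $L_\beta$ plus lower terms. The two are equal in type $A_n$ with the standard order.

Other bases of ıquantum groups are known. Lu, Yang and Zhang [LYZ] constructed PBW bases in all finite types. Song and Zhang [SZ] constructed them for an integral form of De Concini–Kac–Procesi type. Dual canonical bases, introduced in [LW], were constructed in all quasi-split finite types by Chen, Lu, Pan, Ruan and Wang [CLPRW].

The lattices of [SZ, CLPRW] use the rescaled generators $(q_i-q_i^{-1})B_i$, and the bar map of [CLPRW] is an anti-automorphism. Those results therefore concern a different lattice and a different basis from the ones in [JLW]. I know of no cases of (IC) settled beyond item 2.

### 1.3 New results

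When $\alpha+\beta$ is a root, put $p(\alpha,\beta)=\max\{k:\beta-k\alpha\text{ is a root}\}$. Using costandard pairs, define
$$\kappa_{\alpha_i}=1,\qquad \kappa_\gamma=[p(\alpha,\beta)+1]\,\kappa_\alpha\kappa_\beta .$$
Call a positive root *heavy* if it is long and its support contains a short simple root. Put $\pi_\gamma=[d_\gamma]$ if $\gamma$ is heavy, and $\pi_\gamma=1$ otherwise. Call $\gamma$ *defective* if $\kappa_\gamma\ne\pi_\gamma$.

**Theorem A.** *For all $\zeta_i\in\mathcal A$, (IC) holds if and only if no root is defective. Explicitly:*

| Type | Orders satisfying (IC) |
|---|---|
| $A_n,B_n,D_n,E_6,E_7,E_8$ | all |
| $C_n$ | those with no $i\le n-2$ such that $n\lhd i$ and $i\lhd j$ for all $i<j<n$ |
| $F_4$ | those in which $4$ is smallest, or $3$ is smallest and $2\lhd4$ (9 of the 24) |
| $G_2$ | none |

*For every type and order, (IC) holds with $\mathcal A$ replaced by $\mathcal A[1/[2]]$.*

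In §3 we define explicit elements $P_\beta=(\pi_\beta/\kappa_\beta)L_\beta+(\text{shorter words})$. Put $\tilde L_\beta=P_\beta$ if $\beta$ is defective, and $\tilde L_\beta=L_\beta$ otherwise. Let $\tilde L_g$ be the non-increasing products.

**Theorem B.** *Let the $\zeta_i\in\mathcal A$ be bar-invariant, and let the type and the order be arbitrary.*

1. *The $\tilde L_g$ form an $\mathcal A$-basis of a bar-stable $\mathcal A$-subalgebra $\mathcal P$ that does not depend on the order. Outside type $G_2$, $\mathcal P=\mathcal M$.*
2. *There is a unique bar-invariant basis $C_g\in\tilde L_g+\sum_{h\prec g}q\mathbb Z[q]\tilde L_h$. If (IC) holds, then $\tilde L_g=L_g$ and this is the basis of [JLW].*
3. *In type $G_2$ a modification is unavoidable: for neither order is the $\mathcal A$-span of the $L_g$ bar-stable.*

Given a convex order, a *minimal pair* for $\gamma$ is a decomposition $\gamma=\alpha+\beta$ into positive roots $\alpha<\beta$ such that no decomposition $\gamma=\alpha'+\beta'$ has $\alpha<\alpha'<\beta'<\beta$.

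**Theorem C.** *Let $\zeta_i=-q_i^{-1}$. Take any reduced expression of $w_0$, with PBW root vectors $B_\beta$, and any minimal pair $(\alpha,\beta)$ for $\gamma$.*

- *If $\beta-\alpha$ is not a root, then $[B_\alpha,B_\beta]=B_\gamma$.*
- *If $\beta-\alpha$ is a root, then $[B_\alpha,B_\beta]$ is not a multiple of $B_\gamma$.*

*Consequently, for the convex order defined by any $\lhd$, we have $L_\gamma=B_\gamma$ whenever $\kappa_\gamma=1$. In types $A,D,E$ this covers all roots. In every other type, and for every order, some $L_\gamma$ is not a multiple of $B_\gamma$.*

For the orders in types $C_n$ and $F_4$ that fail (IC), we do not decide whether the unmodified $L_g$ also admit a canonical basis.

## 2. Preliminaries

### 2.1 Lusztig's algebra

We use [Lu, Ch. 1] with $v=q$, and identify $\mathbf f$ with $U_q^-(\mathfrak g)$ by $\theta_i=F_i$. The degree of $x$ is $|x|$. The algebra $\mathbf f$ has:

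- a twisted coproduct $r(x)=\sum x'\otimes x''$;
- a symmetric form with $(\theta_i,\theta_i)=(1-q_i^{-2})^{-1}$, for which $r$ is adjoint to multiplication;
- skew derivations ${}_ir$ and $r_i$, the coefficients of $\theta_i\otimes-$ and $-\otimes\theta_i$ in $r$;
- an anti-automorphism $\sigma$ fixing the $\theta_i$;
- the divided power form ${}_{\mathcal A}\mathbf f$.

For $J\subset I$, let $\mathbf f_J$ be the subalgebra generated by the $\theta_j$ with $j\in J$.

Let $T_i=T'_{i,-1}$. A reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ gives a convex order $\beta_1<\dots<\beta_N$ and root vectors
$$F_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(F_{i_k}),\qquad\text{with } F_{\alpha_i}=\theta_i .$$
Put $E_\beta=\overline{\sigma F_\beta}\in\mathbf f$. This element corresponds to the root vector in $U_q^+(\mathfrak g)$. Let $\chi$ be the character of the root lattice $Q$ with $\chi(\alpha_i)=-q_i$. We use three standard facts.

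**(F1)** $F_\beta=-q_\beta^{-1}\chi(\beta)E_\beta$ [Lu, 37.2.4].

**(F2)** The increasing monomials $E^{(m)}=\prod_\beta E_\beta^{(m_\beta)}$ form an orthogonal $\mathcal A$-basis of ${}_{\mathcal A}\mathbf f$, with
$$(E^{(m)},E^{(m)})=\prod_\beta\prod_{s=1}^{m_\beta}(1-q_\beta^{-2s})^{-1}.$$
The bar involution is unitriangular in this basis [Lu, 38.2, 41.1; BKM, §2.4].

**(F3)** For $\alpha<\beta$, the element $[F_\alpha,F_\beta]$ is a combination of increasing monomials in the $F_\gamma$ with $\alpha<\gamma<\beta$ (Levendorskii–Soibelman). For a minimal pair it equals $[p(\alpha,\beta)+1]F_{\alpha+\beta}$ [BKM, Thm. 4.2]. The $r_\beta$ of [BKM] is our $F_\beta$.

From (F1) and (F2),
$$(\sigma F_\beta,F_\beta)=(\overline{E_\beta},F_\beta)=(E_\beta,F_\beta)=-\frac{\chi(\beta)}{q_\beta-q_\beta^{-1}}.\tag{1}$$
We also have
$$r(F_\beta)=F_\beta\otimes1+1\otimes F_\beta+\sum x'\otimes x'',\quad\text{each }|x''|\text{ a nonempty sum of roots}<\beta.\tag{2}$$
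Indeed, suppose $\nu\ne0$ has smaller height than $\beta$ and is not such a sum. Every increasing monomial of degree $\nu$ then ends in a root $>\beta$. By (F3), $\mathbf f\,\mathbf f_\nu$ lies in the span of the increasing monomials that end in a root $>\beta$. It is therefore orthogonal to $F_\beta$.

### 2.2 Good Lyndon words

Good words for $U^\imath$ and for $\mathbf f$ are the same [JLW, §3.2]. We use the following results from [LR] and [Le, §§3–4].

**(L1)** Factors of good words are good, and the order on the positive roots is convex.

**(L2)** For non-simple $\gamma$, we have $l(\gamma)=\max\{l(\alpha)l(\beta):\alpha+\beta=\gamma,\ \alpha<\beta\}$.

**(L3)** If $(\alpha,\beta)$ is the costandard pair of $\gamma$, then $l(\gamma)$ without its last letter is a prefix of a power of $l(\alpha)$.

A Lyndon word greater than $l(\alpha)$ is greater than every power of $l(\alpha)$. If it is also shorter than $l(\gamma)$, then by (L3) it is greater than $l(\gamma)$. So costandard pairs are minimal pairs. By (F3), the iterated bracket defining $L_\gamma$, evaluated in $\mathbf f$, equals $\kappa_\gamma F_\gamma$.

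### 2.3 The star product

The following description of $U^\imath$ goes back to Kolb and Yakimov [KY]; compare the ıHopf algebras in [CLPRW]. We prove it in our normalization. Put $c_i=\zeta_i/(1-q_i^{-2})$, and $\zeta^\nu=\prod_i\zeta_i^{\nu_i}$ for $\nu=\sum_i\nu_i\alpha_i$.

**Lemma 1.** *There is a linear bijection $\mathbf f\to U^\imath$, $x\mapsto\hat x$, with*
$$\hat1=1,\qquad\widehat{\theta_ix}=B_i\hat x-c_i\,\widehat{{}_ir(x)}.\tag{3}$$
*It matches the filtration by height with the filtration by word length. Moreover $\hat x\hat y=\widehat{x*y}$, where*
$$x*y=\sum\zeta^{|x''|}(\sigma x'',y')\,x'y''.\tag{4}$$
*The map $\sigma(\hat x):=\widehat{\sigma x}$ is an anti-automorphism of $U^\imath$.*

*Proof.* Consider the Verma module on whose highest vector each $K_i$ acts by an indeterminate $t_i$. By [Lu, 3.1.6], $B_i$ acts on it as
$$\theta_i+c_i\,{}_ir+t_i^{-2}(\text{an operator on }\mathbf f).$$
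Setting $t_i^{-2}=0$ gives an action of $U^\imath$ on $\mathbf f$ with $B_i\cdot x=\theta_ix+c_i\,{}_ir(x)$.

The map $u\mapsto u\cdot1$ sends the span of the words of length $\le m$ onto $\mathbf f_{\le m}$. The $B_i$ satisfy the quantum Serre relations modulo shorter words [JLW, §2.2], so this map is bijective by a dimension count. Its inverse satisfies (3).

Coassociativity and the Leibniz rule for ${}_ir$ give
$$(\theta_ix)*y=\theta_i(x*y)+c_i\,{}_ir(x*y)-c_i\,{}_ir(x)*y.$$
Comparing with (3) gives $x*y=\hat x\cdot y$ by induction, so $\hat x\hat y=\widehat{x*y}$.

Finally, $r(\sigma x)=\sum\sigma x''\otimes\sigma x'$, so (4) gives $\sigma(x*y)=\sigma y*\sigma x$. ∎

The *leading term* of $\hat x$ is the component of $x$ of greatest height. Leading terms are multiplicative, and $L_\gamma$ has leading term $\kappa_\gamma F_\gamma$.

### 2.4 An $\mathfrak{sl}_2$-action

Fix $i$. For homogeneous $y$ put $h=(\alpha_i,|y|)/d_i$ and
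$$\mathsf ey=[\theta_i,y]=\theta_iy-q_i^{-h}y\theta_i,\qquad \mathsf dy=-\frac{r_i(y)}{q_i-q_i^{-1}}.$$
The Leibniz rules show that $(\mathsf{ed}-\mathsf{de})y=[h]_iy$ and that both operators preserve $\ker{}_ir$. By (4), $y*\theta_i=y\theta_i+c_ir_i(y)$. Hence
$$B_i\hat y-q_i^{-h}\hat yB_i=\widehat{\mathsf ey}+\zeta_iq_i^{1-h}\,\widehat{\mathsf dy}\qquad(y\in\ker{}_ir).\tag{5}$$
For $j\ne i$, put $a=-a_{ij}$ and $y_k=\mathsf e^k\theta_j/[k]_i!$. Then
$$\mathsf dy_k=[a-k+1]_i\,y_{k-1},\qquad y_a=T_i\theta_j,\qquad y_{a+1}=0 .$$

## 3. An integral form

Fix any convex order, and define
$$P_\beta=\pi_\beta\widehat{F_\beta}.$$
Let $\mathcal P$ be the $\mathcal A$-algebra generated by the $P_\beta$. It contains $\mathcal M$, since $P_{\alpha_i}=B_i$.

**Proposition 2.** *The algebra $\mathcal P$ does not depend on the convex order. If $X_\beta\in\mathcal P$ are any elements with leading terms $\pi_\beta F_\beta$, then the non-increasing monomials in the $X_\beta$ form an $\mathcal A$-basis of $\mathcal P$.*

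*Proof.* For nonempty $J\subset I$, put $d_J=\min_{j\in J}d_j$ and $\hbar_J=q^{d_J}-q^{-d_J}$. Then $d_J$ divides $d_\beta$ for every root $\beta$ supported in $J$, and $\hbar_J\mid\hbar_{J'}$ whenever $J'\subset J$. Write $\hbar_\nu=\hbar_{\operatorname{supp}\nu}$.

Let
$$\mathbf f^*=\{x\in\mathbf f:(x,{}_{\mathcal A}\mathbf f)\subset\mathcal A\}.$$
By duality, $\mathbf f^*$ is closed under multiplication and under $r$. By (F1) and (F2), the increasing monomials in
$$F^*_\beta=(q_\beta-q_\beta^{-1})F_\beta$$
form an orthogonal $\mathcal A$-basis of $\mathbf f^*$. Up to units, their norms are $\prod_\beta\prod_{s=1}^{m_\beta}(1-q_\beta^{-2s})$. Thus
$$(\mathbf f^*_\eta,\mathbf f^*_\eta)\subset\hbar_\eta\mathcal A\qquad(\eta\ne0).\tag{6}$$
Note also that $\widehat{F_\beta^*}=\hbar_\beta P_\beta$.

*Step 1. For $x\in\mathbf f^*_\mu$ and $y\in\mathbf f^*_\nu$ with $\mu,\nu\neq0$,*
$$x*y-q^{-(\mu,\nu)}y*x\in\hbar_\mu\mathbf f^*\cap\hbar_\nu\mathbf f^*.\tag{7}$$

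Apart from $xy$, every term of (4) involves a pairing in a nonzero degree supported in $\operatorname{supp}\mu\cap\operatorname{supp}\nu$. By (6), it suffices to prove (7) for the ordinary product.

Write $\theta^{(a)}=\theta_{i_1}^{(a_1)}\cdots\theta_{i_k}^{(a_k)}$. Then
$$r(\theta^{(a)})=\sum_{b+c=a}q^{N(b,c)}\theta^{(b)}\otimes\theta^{(c)},\qquad N(b,c)=\sum_sd_{i_s}b_sc_s+\sum_{s<t}c_sb_t(\alpha_{i_s},\alpha_{i_t}).$$
Suppose $\theta^{(b)}$ and $\theta^{(c)}$ have degrees $\mu$ and $\nu$. Then $N(b,c)+N(c,b)=(\mu,\nu)$. Also every summand of $N(b,c)$ is divisible by both $d_{\operatorname{supp}\mu}$ and $d_{\operatorname{supp}\nu}$. Hence
$$([x,y],\theta^{(a)})=\sum_{b+c=a}\big(q^{N(b,c)}-q^{-N(b,c)}\big)(x,\theta^{(b)})(y,\theta^{(c)})$$
is divisible by $\hbar_\mu$ and by $\hbar_\nu$. This proves (7).

*Step 2. Commutators of the $P_\beta$ are integral.*

By (4) and (6), the image $\mathcal U_J$ of $\mathbf f^*\cap\mathbf f_J$ in $U^\imath$ is an $\mathcal A$-subalgebra. By induction on height, it has an $\mathcal A$-basis of increasing monomials in the $\hbar_\gamma P_\gamma$ with $\operatorname{supp}\gamma\subset J$.

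Let $\varepsilon$ be the counit of $U_q(\mathfrak g)$, so that $\varepsilon(B_i)=0$. By (3), $P_\gamma$ is a combination of words of degree congruent to $\gamma$ modulo $2Q$. No root lies in $2Q$, so $\varepsilon(P_\gamma)=0$. Therefore
$$\mathcal N_J:=\hbar_J^{-1}(\mathcal U_J\cap\ker\varepsilon)$$
is spanned by $\hbar_J^{-1}$ times the *nonempty* basis monomials. Since $\hbar_J\mid\hbar_\gamma$, the module $\mathcal N_J$ lies in the $\mathcal A$-span of the increasing monomials in the $P_\gamma$.

Conversely, $P_\gamma\in\mathcal N_{\operatorname{supp}\gamma}$. So $\mathcal P$ is generated by the $\mathcal N_J$, and these do not depend on the convex order.

One of $\hbar_\alpha,\hbar_\beta$ equals $\hbar_{\alpha+\beta}$. Apply (7) to $F_\alpha^*$ and $F_\beta^*$, using divisibility by the other one. This gives
$$[P_\alpha,P_\beta]\in\mathcal N_{\operatorname{supp}(\alpha+\beta)}.$$

*Step 3. Straightening.*

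For $\alpha<\beta$, Step 2 expresses $[P_\alpha,P_\beta]$ as an $\mathcal A$-combination of increasing monomials. By (F3), each of these either has height less than $\operatorname{ht}(\alpha+\beta)$ or involves only roots strictly between $\alpha$ and $\beta$.

To a product of $P$'s attach the tuple $(\text{height},m_{\beta_1},\dots,m_{\beta_N})$, where $m_\beta$ counts the factors $P_\beta$. Order the tuples lexicographically. Interchanging two adjacent factors multiplies the product by a unit, modulo an $\mathcal A$-combination of products with smaller tuples.

Hence the non-increasing monomials in the $P_\beta$ span $\mathcal P$. Their leading terms form a basis of $\mathbf f$, so they form an $\mathcal A$-basis of $\mathcal P$ compatible with the filtration. Replacing the $P_\beta$ by the $X_\beta$ is a unitriangular change of basis over $\mathcal A$. ∎

Now take the convex order defined by $\lhd$. The element $L_\beta\in\mathcal P$ has leading term $\kappa_\beta F_\beta$, so
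$$\kappa_\beta/\pi_\beta\in\mathcal A.\tag{8}$$

## 4. The defective roots

**Proposition 3.** *The ratio $\kappa_\beta/\pi_\beta$ is always a power of $[2]$. The orders with no defective root are exactly those in the table of Theorem A.*

In simply laced types $\kappa_\beta=\pi_\beta=1$ for all $\beta$. We now treat the other types.

### 4.1 Type $G_2$

Here $\alpha_1$ is short. For the two orders, the good Lyndon words with their costandard factorizations are
$$1<1|112<1|12<112|12<1|2<2,$$
$$2<2|1<21|211<21|1<211|1<1.$$
In both cases $\kappa=[2]$ for the short root $2\alpha_1+\alpha_2$, and $\kappa=[2][3]$ for the two heavy roots. The other roots have $\kappa=1$. This proves Proposition 3 for $G_2$.

### 4.2 Tools for types $B$, $C$, $F$

In these types $p(\alpha,\beta)=1$ if two short roots add to a long root, and $p(\alpha,\beta)=0$ otherwise. So every $\kappa_\gamma$ is a power of $[2]$, and (8) gives the first assertion.

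Call a costandard pair *bad* if it consists of a heavy root and a short root, or of two heavy roots. By (8), the sum of a bad pair is defective. If there is no bad pair, induction on height gives $\kappa_\gamma=\pi_\gamma$ for all $\gamma$. So we must decide when bad pairs exist.

Every proper Lyndon prefix is reached by repeatedly taking the first costandard factor. Hence *a short root is defective if its word has a Lyndon prefix of heavy degree*.

Work in a subdiagram with smallest letter $a$, and call the coefficient of $\alpha_a$ the *level* of a root. If $\gamma$ has positive level, cut $l(\gamma)$ before each $a$. By (L1), the resulting *blocks* are the words of roots of level one. Words made of blocks compare block by block. So (L2) gives two rules.

**(R1)** If $\gamma$ has level one, $l(\gamma)$ is the largest word of degree $\gamma$ that begins with $a$ and all of whose nonempty prefixes have roots as degrees. Its costandard factorization removes the last letter. Also $\gamma<\gamma+\alpha_i$ whenever $i\ne a$ and $\gamma+\alpha_i$ is a root.

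**(R2)** If $\gamma$ has level two, then $l(\gamma)=l(\mu)l(\nu)$, where $\mu<\nu$ have level one, $\mu+\nu=\gamma$, and $\mu$ is as large as possible.

### 4.3 Type $B_n$

The coefficient of $\alpha_n$ is $2$ in a heavy root and $1$ in a short root. It is at most $2$ in every root. So there are no bad pairs.

### 4.4 Type $C_n$

Write $\alpha_i=e_i-e_{i+1}$ for $i<n$, and $\alpha_n=2e_n$. A bad pair must be $\{2e_x,\ e_i-e_x\}$ with $i<x<n$. Its sum is $\gamma=e_i+e_x$. Let $a$ be the $\lhd$-smallest letter of $\{i,\dots,n\}$.

*Case $a<x$.* Here $\gamma$ has level one, while $2e_x$ has level zero and is not simple. By (R1), the pair is not costandard.

*Case $x\le a<n$.* If the pair were costandard, then $l(\gamma)=l(2e_x)\,l(e_i-e_x)$. By (R2), $l(2e_x)=l(\mu)l(\nu)$ with $\mu<\nu$ and $\{\mu,\nu\}=\{e_x\pm e_y\}$ for some $y>a$. But then
$$\gamma=(\mu+e_i-e_x)+\nu$$
is a sum of two roots of level one, and both are greater than $\mu$ by (R1). This contradicts (R2).

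*Case $a=n$.* By (R1), the pair is costandard exactly when $x=i+1$ and $l(\gamma)$ ends in $i$. For $x=i+1$, the word $l(\gamma)$ is $n$ followed by the largest shuffle of $(n-1,\dots,i)$ and $(n-1,\dots,i+1)$.

Let $b$ be the $\lhd$-smallest of $i,\dots,n-1$. If $b=i$, the largest shuffle ends in $i$. If $b\ne i$, it postpones the second $b$ as long as possible, so that letter comes after $i$.

Thus a bad pair exists exactly when some $i\le n-2$ satisfies $n\lhd i\lhd j$ for all $i<j<n$.

### 4.5 Type $F_4$

Here $\alpha_1,\alpha_2$ are long and $\alpha_3,\alpha_4$ are short. We write roots by their coefficients in parentheses, and words without parentheses. The heavy roots are
$$(0120),(1120),(1220),(0122),(1122),(1222),(1242),(1342),(2342).$$
The other long roots are $(1000),(0100),(1100)$.

**Smallest letter 1.** By (R1), the word of the short root $(1232)$ begins with $1233$ if $4\lhd3$. If $3\lhd4$, it begins with $123434$ or $1234324$. Each of these is a Lyndon prefix of heavy degree, so $(1232)$ is defective.

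**Smallest letter 2.** If $4\lhd3$, then $l(0121)=2334$ has the heavy prefix $233$. Suppose $3\lhd4$. The blocks without the letter $1$ are
$$2<23<233<234<2343<23434.$$

- If $1\lhd3$, the other blocks are obtained by appending $1$. Then (R2) gives $l(1231)=2331\cdot234$.
- If $3\lhd1$, they are obtained by inserting $1$ after the initial $2$. Then (R2) gives $l(1232)=23434\cdot213$.

In both cases a short root has a heavy first block, and so is defective.

**Smallest letter 4.** Roots of level zero lie in $B_3$. Roots of level one are short, and by (R1) their costandard pairs are not bad.

Heavy roots have level $0$ or $2$. A costandard pair of two heavy roots would therefore have a second member of level zero. By (L3) that member would be simple, which is impossible.

The only short root of level two is $(1232)$. By (R2), its word is $4321|4323$ or $4323|4321$, and both factors are short. So there is no bad pair.

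**Smallest letter 3, with $4\lhd2$.** The blocks without the letter $2$ are $3$ and $34$. By (R1), $l(1111)$ is the largest block. By (R2), $l(1122)=34\cdot l(1111)$. So (L2) gives
$$l(1232)\ge34\cdot l(1111)\cdot32 .$$
One of the three blocks of $l(1232)$ does not contain $2$. The first block of a Lyndon word is its smallest, so it is at most $34$. Hence $l(1232)$ begins with the heavy Lyndon word $l(1122)$, and $(1232)$ is defective.

**Smallest letter 3, with $2\lhd4$.** The blocks are
$$3<32<321<34<342<3421,$$
and all have short degree. By (R2), the short roots of level two have words
$$32|34,\qquad321|34,\qquad32134|2.$$
The heavy roots of level two have words $332$, $3321$, $32321$, $34342$, $343421$, $3423421$. None of them is a sum of two heavy roots, since heavy roots have level at least two.

For the remaining roots we apply (L2), omitting the candidates that begin with $33$.

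| Root | Smaller candidates | Maximum, factored |
|---|---|---|
| $(1231)$ | $3232134$ | $3234\mid321$ |
| $(1232)$ | $32343214,\ 32343421,\ 32134342$ | $321342\mid34$ |
| $(1242)$ | none | $3234321\mid34$ |
| $(1342)$ | words beginning with $3232$ | $323432134\mid2$ |
| $(2342)$ | words beginning with $323$ or $32132$ | $32134\mid321342$ |

The only heavy factor is $(1242)$, and it is paired with the long simple root $\alpha_2$. So there is no bad pair. This completes the proof of Proposition 3. ∎

## 5. Proofs of Theorems A and B

Let $\Lambda$ be the $\mathcal A$-span of the $L_g$, and let $\Gamma$ be the $\mathcal A$-span of the $B_g$ with $g$ good. Both lie in $\mathcal M$. The transition matrix is unitriangular, so if one of $\Lambda,\Gamma$ contains the other, they are equal. Thus
$$\text{(IC)}\iff\Lambda=\mathcal M.\tag{9}$$

### 5.1 Two facts about $G_2$

Use §2.4 with $(i,j)=(1,2)$, and put $z=[y_2,y_1]/[3]$. For $1\lhd2$, the leading terms of the $L_\beta$, in decreasing order, are
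$$\theta_2,\quad y_1,\quad[2][3]z,\quad[2]y_2,\quad[2][3]y_3,\quad\theta_1 .$$

**Lemma 4.** *In type $G_2$, (IC) fails for both orders. If the $\zeta_i$ are bar-invariant, then $\Lambda$ is not bar-stable.*

*Proof.* By §4.1, $\sigma$ interchanges the Lyndon bases for the two orders. It preserves $\mathcal M$ and commutes with the bar involution. So we may assume $1\lhd2$.

Let $R$ be the localization of $\mathcal A$ at the prime $([2])$. Let $\Lambda_0\subset\mathbf f$ be the $R$-span of the leading terms of the $L_g$. If (IC) holds, then $\Lambda_0$ is the $R$-span of all words in the $\theta_i$, so it is bar-stable. It is also bar-stable if $\Lambda$ is. We assume that $\Lambda_0$ is bar-stable and derive a contradiction.

Since $y_1\theta_2=q^{-3}\theta_2y_1$, the module $\Lambda_0$ is stable under left multiplication by $\theta_2$ and by $y_1$. It is therefore stable under left multiplication by
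$$\overline{y_1}-y_1=(q^3-q^{-3})\theta_2\theta_1 .$$
Now $q^3-q^{-3}$ is a unit of $R$. Also $\theta_2x\in\Lambda_0$ implies $x\in\Lambda_0$, because left multiplication by $\theta_2$ maps the basis injectively into itself. Hence $\theta_1\Lambda_0\subset\Lambda_0$, and $\Lambda_0$ contains every word.

By (F3), $y_3y_2=q^{-3}y_2y_3$. Applying $\mathsf d$ gives
$$qy_2^2+[2]y_3y_1=[2]y_1y_3+q^{-3}y_2^2 .$$
Therefore
$$\big[\,[2][3]y_3,\ y_1\big]=\frac{(q^{-2}-1)[3]}{[2]}\,([2]y_2)^2 .$$
The left side is an $\mathcal A$-combination of words. The right side is a basis vector of $\Lambda_0$ times a scalar outside $R$. This is a contradiction. ∎

**Lemma 5.** *In type $G_2$, $\mathcal P$ is generated by $B_1$, $B_2$ and*
$$X=\frac{B_1^2B_2+B_2B_1^2-\zeta_1B_2}{[2]}.$$

*Proof.* The elements
$$B_2,\quad \hat y_1=[B_1,B_2],\quad[\hat y_2,\hat y_1],\quad\hat y_2,\quad[B_1,\hat y_2],\quad B_1$$
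lie in $\mathcal P$ and have the leading terms $\pi_\beta F_\beta$. By Proposition 2, $B_1$, $B_2$ and $\hat y_2$ generate $\mathcal P$. By (5),
$$[2]\hat y_2=B_1^2B_2-q^2[2]B_1B_2B_1+q^4B_2B_1^2-\zeta_1q^2[3]B_2 .$$
Since $q^4\equiv q^2[3]\equiv1$ modulo $[2]$, we get $\hat y_2-X\in\mathcal M$. ∎

### 5.2 Proof of Theorem A

Suppose no root is defective. Proposition 2 with $X_\beta=L_\beta$ gives $\Lambda=\mathcal P$. Since $\Lambda\subset\mathcal M\subset\mathcal P$, all three are equal, and (IC) holds by (9).

Outside type $G_2$, Proposition 3 provides at least one order with no defective root. Neither $\mathcal M$ nor $\mathcal P$ depends on the order, so
$$\mathcal M=\mathcal P\qquad\text{outside type }G_2.\tag{10}$$

Conversely, suppose (IC) holds for a given order. By Lemma 4 the type is not $G_2$. By (9) and (10), $P_\beta\in\Lambda$ for all $\beta$. Comparing leading terms gives $\pi_\beta/\kappa_\beta\in\mathcal A$. Since $\kappa_\beta/\pi_\beta$ is a power of $[2]$, it must equal $1$. So no root is defective, and the table follows from Proposition 3.

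Over $\mathcal A[1/[2]]$, every $\kappa_\beta/\pi_\beta$ is a unit. The first paragraph then applies to every order, with $X_\beta=(\pi_\beta/\kappa_\beta)L_\beta$. ∎

### 5.3 Proof of Theorem B

The element $\tilde L_\beta\in\mathcal P$ has leading term $\pi_\beta F_\beta$. By Proposition 2, the $\tilde L_g$ form an $\mathcal A$-basis of $\mathcal P$. By (10) and Lemma 5, $\mathcal P$ has bar-invariant generators, so it is bar-stable. This proves (1).

Each $\tilde L_g$ equals $[2]^{-k}L_g$ plus shorter words, for some $k\ge0$. Hence
$$\tilde L_g\in[2]^{-k}B_g+\sum_{h\prec g}\mathbb Q(q)B_h .$$
Since $[2]$ and all $B_h$ are bar-invariant,
$$\overline{\tilde L_g}\in\tilde L_g+\sum_{h\prec g}\mathbb Q(q)\tilde L_h .$$
By (1), the coefficients lie in $\mathcal A$. Each word has finitely many $\prec$-predecessors, so Lusztig's lemma [Lu, 24.2.1] gives the existence and uniqueness of the $C_g$.

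Under (IC) no root is defective, so $\tilde L_g=L_g$. This proves (2). Part (3) is Lemma 4. ∎

## 6. Proof of Theorem C

In this section $\zeta_i=-q_i^{-1}$, so $\zeta^\nu=\chi(\nu)^{-1}$. Formula (1) becomes
$$\zeta^\beta(\sigma F_\beta,F_\beta)=-\frac1{q_\beta-q_\beta^{-1}}.\tag{11}$$

In the notation of §2.4, put $Y_k=\hat y_k$ and $Y_{-1}=0$. Then (5) reads
$$[k+1]_iY_{k+1}=B_iY_k-q_i^{a-2k}\big(Y_kB_i-[a-k+1]_iY_{k-1}\big).\tag{12}$$
With $B_i^{(s)}=B_i^s/[s]_i!$, solving (12) gives
$$Y_a=\sum_{s=0}^a(-q_i)^sB_i^{(a-s)}B_jB_i^{(s)}+R_a,$$
where
$$R_0=R_1=0,\qquad R_2=B_j,\qquad R_3=B_iB_j-qB_jB_i+\frac{B_iB_j-q^3B_jB_i}{q[3]!}.$$

These are the formulas of Kolb and Pellegrini [KP, Thm. 3.3], as recalled in [JLW, §4.2]. By that theorem there are automorphisms $\tau_i$ of $U^\imath$ that satisfy the braid relations, with
$$\tau_i(B_i)=B_i,\qquad\tau_i(B_j)=Y_a .$$
The PBW root vectors of [XY] are $B_{\beta_k}=\tau_{i_1}\cdots\tau_{i_{k-1}}(B_{i_k})$.

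Up to normalization, the next lemma follows from [CLPRW, Thm. A]. We give a direct proof because we need the exact scalars.

**Lemma 6.** *If $w\alpha_i>0$, then $\tau_w(B_i)=\widehat{T_w\theta_i}$. In particular $B_\beta=\widehat{F_\beta}$.*

*Proof. Rank two.* We have $T_i(\sigma y_k)=y_{a-k}$ by [Lu, 37.2.5]. Likewise
$$\tau_i(\sigma Y_k)=Y_{a-k}.\tag{13}$$
Indeed, the two sides of (13) agree for $k=0$, and by (12) both satisfy
$$[k+1]_iZ_{k+1}=Z_kB_i-q_i^{a-2k}\big(B_iZ_k-[a-k+1]_iZ_{k-1}\big).$$
This settles types $A_1\times A_1$ and $A_2$.

In types $B_2$ and $G_2$, label the short simple root $1$, and define the $Y_k$ using $(i,j)=(1,2)$. Formula (13) for $(i,j)=(2,1)$ gives $\tau_2B_1=\sigma Y_1$ and $\tau_2Y_1=B_1$. Then (12) with $k=1$ gives $\tau_2Y_2=\sigma Y_2$. So in type $B_2$, applying $\tau_1$ and $\tau_2$ alternately gives
$$B_1\mapsto\sigma Y_1\mapsto Y_1\mapsto B_1,\qquad B_2\mapsto Y_2\mapsto\sigma Y_2\mapsto B_2 .$$

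In type $G_2$, since ${}_1r(y_k)=0$, every term of $r(y_k)$ other than $1\otimes y_k$ has a power of $\theta_1$ as its second factor. Also $r_1(y_2)=-(q-q^{-1})[2]y_1$. So (4) and (11) give
$$y_2*y_1=y_2y_1,\qquad y_1*y_2=y_1y_2+[2]\theta_1 .$$
With $z$ as in §5.1, these identities and (12) give
$$[3]\hat z=Y_2Y_1-q^{-1}(Y_1Y_2-[2]B_1),\qquad[3]Y_3=B_1Y_2-q^{-1}(Y_2B_1-[2]Y_1).$$
Applying $\tau_1$ and $\tau_2$ alternately now gives
$$B_1\mapsto\sigma Y_1\mapsto Y_2\mapsto\sigma Y_2\mapsto Y_1\mapsto B_1,$$
$$B_2\mapsto Y_3\mapsto\sigma\hat z\mapsto\hat z\mapsto\sigma Y_3\mapsto B_2 .$$
The same computations, with the lower terms deleted, give the same chains for $T_1,T_2$ in $\mathbf f$. This proves the lemma in rank two.

*Compatibility with $*$.* Let $J=\{i,j\}$, and let $u$ be a Weyl group element with $u\alpha_i,u\alpha_j>0$. We claim that $T_u:\mathbf f_J\to\mathbf f$ preserves $*$.

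Let $\lambda(\nu)$ be the sum of the coefficients of the $\alpha_l$, $l\notin J$, in $u^{-1}\nu$. Then $\lambda$ vanishes on $u\alpha_i$ and $u\alpha_j$. It is negative on every positive root that $u^{-1}$ makes negative.

Apply (2) to $T_u\theta_i$ and $T_u\theta_j$, and multiply. For $y\in\mathbf f_J$ this gives
$$r(T_uy)=(T_u\otimes T_u)r(y)+\big(\text{terms }x'\otimes x''\text{ with }\lambda(|x'|)>0>\lambda(|x''|)\big).$$
For $k\in J$, the extra terms contribute nothing to $T_u\theta_k*T_uy$, because the degrees paired in (4) must be equal. By (11),
$$T_u\theta_k*T_uy=T_u\big(\theta_ky+c_k\,{}_kr(y)\big)=T_u(\theta_k*y).$$
The $\theta_k$ generate $(\mathbf f_J,*)$, so the claim follows.

*General case.* We use Lusztig's reduction to rank two, by induction on the length of $w$. For $w\neq1$, choose $j$ with $w\alpha_j<0$. Write $w=uv$, where $v\in\langle s_i,s_j\rangle$ and $u$ is the shortest element of its coset. Then $u$ is shorter than $w$, and $v\alpha_i>0$.

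By induction and the claim, $\tau_u\hat y=\widehat{T_uy}$ for all $y\in\mathbf f_J$. Take $y=T_v\theta_i$ and use the rank two case. ∎

*Proof of Theorem C.* Write $\alpha=\beta_k$, $i=i_k$ and $w=s_{i_1}\cdots s_{i_{k-1}}$. Put
$$y=T_w^{-1}F_\beta,\qquad x=T_w^{-1}F_\gamma .$$
These are root vectors for a reduced expression of $w_0$ beginning with $s_{i_k}\cdots s_{i_N}$. By (F2) they are orthogonal to $\theta_i\mathbf f$, so they lie in $\ker{}_ir$.

Put $p=p(\alpha,\beta)$ and $h=(\alpha,\beta)/d_\alpha$. By (F3), $\mathsf ey=[p+1]x$. By (5) and Lemma 6,
$$[B_\alpha,B_\beta]=\tau_w\big([p+1]\hat x-q_i^{-h}\,\widehat{\mathsf dy}\big),\qquad B_\gamma=\tau_w(\hat x).\tag{14}$$
The elements $x$ and $\mathsf dy$ lie in different degrees. So it suffices to show that $\mathsf dy=0$ exactly when $p=0$.

Rescale the form by $\langle u,v\rangle=\chi(|u|)^{-2}(u,v)$. By (F1) and (F2), a root vector of degree $\delta$ has norm $(q_\delta^2-1)^{-1}$. The form is positive definite when $\mathbb Q(q)$ is ordered by taking $q$ large.

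For homogeneous $u$, and $v\in\ker{}_ir$, adjointness gives
$$\langle\mathsf eu,v\rangle=q_i^{-1}q^{-(\alpha_i,|u|)}\langle u,\mathsf dv\rangle .$$
Pairing the identity $\mathsf{ed}y=\mathsf{de}y+[h]_iy$ with $y$ therefore gives
$$q_\alpha^{1-h}\langle\mathsf dy,\mathsf dy\rangle=\frac{q_\alpha^{h+1}[p+1]^2}{q_\gamma^2-1}+\frac{[h]_i}{q_\beta^2-1}.\tag{15}$$

Suppose $p=0$, so that $h<0$.

- If $h=-1$, then $\gamma=s_\alpha\beta$ has the same length as $\beta$. The right side of (15) is zero.
- If $h=-d\le-2$, then $\alpha$ and $\gamma$ are short and $d_\beta=d$. The right side is $\dfrac{q^{1-d}}{q^2-1}-\dfrac{[d]}{q^{2d}-1}=0$.

By positive definiteness, $\mathsf dy=0$.

Suppose $p>0$. Then $\alpha$ and $\beta$ are short and $h\in\{-1,0,1\}$. For $h\ge0$, the right side of (15) is positive. For $h=-1$, it equals $([p+1]^2-1)/(q^2-1)\ne0$. So $\mathsf dy\ne0$.

This proves the statement about minimal pairs. Costandard pairs are minimal, so induction on height gives $L_\gamma=B_\gamma$ whenever $\kappa_\gamma=1$. In simply laced types this holds for every root.

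In every other type there is a heavy root, so by (8) some $\kappa_\gamma\ne1$. Choose such a $\gamma$ of least height, with costandard pair $(\alpha,\beta)$. Then $L_\gamma=[B_\alpha,B_\beta]$ and $p(\alpha,\beta)>0$. Hence $L_\gamma$ is not a multiple of $B_\gamma$. ∎
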